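\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[most]{tcolorbox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Problem}
\newcommand{\ECC}{\mathsf{ECC}}
\newcommand{\cost}{\mathsf{cost}}

\title{On Constant-Rate Interactive Coding Schemes\\ with Adaptive Speaking Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interactive coding scheme lets Alice and Bob run a protocol over a channel on which an adversary corrupts a fraction of the rounds. If each party may decide in every round whether to speak or to listen, the classical threshold of $\frac14$ can be exceeded. For \emph{message exchange}, the threshold in this model is exactly $\frac5{16}$~\cite{EKS21}. Every protocol reduces to message exchange, but at an exponential cost in length, and the best known constant-rate scheme tolerates only $\frac7{24}$~\cite{EKS20}.

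We ask whether $\frac5{16}$ can be reached at constant rate, and we show that it cannot. Our scheme treats the moment at which a party stops listening as an analogue of adaptive termination in~\cite{GZ23}.
\begin{itemize}
\item We construct a deterministic constant-rate scheme for all protocols that is resilient to a $\frac{11}{37}-\epsilon\approx0.2973$ fraction of errors, improving on $\frac7{24}\approx0.2917$.
\item We prove that no deterministic scheme of subexponential length is resilient to a $\frac3{10}$ fraction of errors. General interactive coding is therefore strictly harder than message exchange in this model.
\end{itemize}
\end{abstract}

\section{Introduction}

Interactive coding, which originates with Schulman~\cite{Sch96}, is the problem of simulating a two-party protocol when some of the transmitted symbols are adversarially corrupted. A scheme is judged by its \emph{resilience}, the fraction of corruptions it survives, and by its \emph{rate}, the ratio of the original length to the new one.

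If rate is ignored, it suffices to solve \emph{message exchange}, in which each party sends its whole input to the other. The inputs to an $n$-bit protocol may have $2^{\Omega(n)}$ bits, so this is very wasteful. When the order of speaking is fixed, the waste buys nothing: constant-rate schemes over large alphabets approach resilience $\frac14$, and message exchange cannot do better~\cite{BR11}.

A higher resilience is possible when the parties choose the order of speaking as they go. The threshold for message exchange is then $\frac5{16}$~\cite{EKS21}, but no constant-rate scheme is known to approach it. This paper answers the following question: \emph{With an adaptive order of speaking, can every protocol be simulated at constant rate up to the message exchange threshold?}

\subsection{The Speak-or-Listen Model}

We use the model of Ghaffari, Haeupler and Sudan~\cite{GHS14}, over a large constant-size alphabet.

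\paragraph{Model:} The number of rounds is fixed. In every round, each party privately decides either to send a symbol or to listen.
\begin{itemize}
\item {\bf Correctness.} Both parties must output the transcript of the noiseless protocol.
\item {\bf Adversarial Noise Budget.} The adversary pays for each round in which one party speaks and the other hears a different symbol. If both parties listen, she chooses what they hear at no cost, so silence carries no information.
\end{itemize}

The first scheme in this model had resilience $\frac27$~\cite{GHS14}. Efremenko, Kol and Saxena raised this to $\frac7{24}$ at constant rate~\cite{EKS20}, and then determined the threshold $\frac5{16}$ for message exchange~\cite{EKS21}. This left the best resilience of a constant-rate scheme between $\frac7{24}$ and $\frac5{16}$.

\subsubsection{Comparison to Adaptive Termination}

Gupta and Zhang~\cite{GZ23}, following~\cite{AGS16}, study a different kind of adaptivity: the order of speaking is fixed, but each party chooses when to leave. Their protocol in the full termination model rests on two rules. Bob speaks for less time when he has seen more corruption. Alice, who cannot see where his message ends, listens until she can prove that he has finished or that the budget has been exceeded. Their impossibility bounds are built around the points at which a party can terminate.

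In the speak-or-listen model nobody leaves. However, a party that stops listening can spend the remaining rounds speaking, and a party that cuts its speech short can spend them listening. We treat these two decisions as termination decisions, and use rules resembling the two above to make them.

\subsection{Our Results}

Our first result is a scheme that passes $\frac7{24}$.

\begin{theorem}\label{thm:scheme}
For every $\epsilon>0$, every $n$-bit protocol has a deterministic simulation in the speak-or-listen model with $O_\epsilon(n)$ rounds and alphabet size $O_\epsilon(1)$ that is resilient to a $\frac{11}{37}-\epsilon$ fraction of errors.
\end{theorem}

Our second result answers the question above in the negative.

\begin{theorem}\label{thm:upper}
For every $n\ge1$ there is a function $f_n$, computable with $2n+2$ bits of noiseless communication, with the following property. Suppose that a deterministic $N$-round protocol in the speak-or-listen model over an alphabet $\Sigma$ computes $f_n$ against $B\geq1$ corruptions, and that $N\log_2(|\Sigma|+1)<2^{n-1}$. Then $B<\frac3{10}N$.
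\end{theorem}

Thus any deterministic scheme with resilience between $\frac3{10}$ and $\frac5{16}$ needs exponential communication. By~\cite{EKS21}, exponential communication also suffices in this range.

\subsection{Summary of Results}

\begin{center}
\begin{tabular}{lll}
\toprule
\textbf{Task} & \textbf{Protocol} & \textbf{Impossibility Bound}\\
\midrule
Fixed order, any rate & $\frac14$~\cite{BR11} & $\frac14$~\cite{BR11}\\ \addlinespace
Adaptive, message exchange & $\frac5{16}$~\cite{EKS21} & $\frac5{16}$~\cite{EKS21}\\ \addlinespace
Adaptive, constant rate (previous) & $\frac7{24}\approx0.2917$~\cite{EKS20} & $\frac5{16}=0.3125$~\cite{EKS21}\\ \addlinespace
Adaptive, constant rate (this work) & $\frac{11}{37}\approx0.2973$ & $\frac3{10}=0.3$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Open Problems and Discussion}

We settle whether $\frac5{16}$ is attainable at constant rate, but we do not determine the exact constant-rate threshold. The interval containing it shrinks from length $\frac1{48}$ to length $\frac1{370}$.

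\begin{open}
Determine the optimal resilience of constant-rate schemes in the speak-or-listen model.
\end{open}

Our scheme searches over all executions compatible with a party's view, so it is not computationally efficient. Our impossibility bound covers deterministic protocols only.

\begin{open}
Can resilience $\frac{11}{37}-\epsilon$ be achieved in polynomial time? Does the bound $\frac3{10}$ hold for protocols with private randomness?
\end{open}

\subsection{Related Work}

\paragraph{Adaptivity in Interactive Coding.} The closest works are~\cite{GHS14,EKS20,EKS21}. The ideas of exchanging lists of candidate transcripts, and of letting a party who knows the answer take over the channel, are from~\cite{GHS14}. Using one party's messages as feedback for the other in this model is from~\cite{EKS20}. The first of our two attacks (Lemma~\ref{lem:first}) also applies to message exchange, and is of the kind used in earlier impossibility bounds for this model. The separation comes from the second attack. See~\cite{Gel17} for a survey of the area.

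\paragraph{List Decoding.} List-decodable interactive coding was developed in~\cite{GHS14,BE14,GH14}, and we use the scheme of Braverman and Efremenko~\cite{BE14} as a black box. They also showed, for a fixed order of speaking and separate budgets in the two directions, that some pairs of noise rates require exponential communication. Our second attack builds on their idea of blocking one direction to deny the parties interaction.

\subsection{Outline}

Section~\ref{sec:overview} describes both proofs informally, and Section~\ref{sec:model} defines the model. Section~\ref{sec:scheme} proves Theorem~\ref{thm:scheme}, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}.

\section{Technical Overview}\label{sec:overview}

\subsection{The Protocol (Theorem~\ref{thm:scheme})}

Divide time into $37$ units, and give the adversary slightly fewer than $11$. A party that hears the other for $22$ units can tell any two candidates apart. There is not enough time for both parties to do so.

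We reserve $15$ units for Alice to speak and $18$ for Bob. The last $4$ go to whichever party is still unsure. Most of the reserved time is finely interleaved, so that the adversary must pay to prevent the simulation from running. Alice listens until every execution within budget that explains her view has the same transcript. She can thus listen for up to $18+4=22$ units.

Bob gets only $15+4=19$ units, and he may take up to $3$ more by skipping his own turns. If he skips while Alice is still listening, the adversary writes to her for free. So he skips only when he can prove that Alice has stopped listening or that the adversary has already corrupted enough of her messages to pay for this. The main step is to show that he can afford all the turns he does not skip. Whenever he speaks, he has evidence that Alice stayed unsure for a long time. That is possible only if part of the budget was spent elsewhere, and then he needs correspondingly less time to listen.

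\subsection{The Impossibility Bound (Theorem~\ref{thm:upper})}

Normalize the budget to $1$. Run the protocol without noise until some party, say Alice, has listened for time $1$. Up to this point, everything she has heard could be forged. Let $\ell$ be the time for which Bob has listened.

If $\ell$ is large, much time has passed and both parties are still unsure. The adversary can attack Alice, Bob, or both, and defending against all three requires total length $3+\ell/2$.

If $\ell$ is small, the adversary could have replaced everything Bob heard, at cost $\ell$. In message exchange, Alice would still have learned Bob's input. In a general protocol she has not learned the answer, because Bob does not know which part of his input she needs. She must listen for another $1-\ell$, and he must listen for another $2-\ell$. The total length is at least $4-\ell$. The larger of the two bounds is always at least $\frac{10}3$.

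\section{Model Definitions}\label{sec:model}

All protocols are deterministic. A noiseless protocol $\pi$ exchanges $n$ bits, and we may assume that the parties alternate, at the cost of doubling $n$. Its transcript on inputs $x,y$ is $\pi(x,y)$. A transcript is \emph{consistent} with $x$ if each of Alice's bits is the one she would send on input $x$ after the preceding bits, and similarly for $y$. The only transcript consistent with both $x$ and $y$ is $\pi(x,y)$.

\begin{definition}[Speak-or-Listen Model]
A protocol has $N$ rounds and an alphabet $\Sigma$. A party's \emph{view} is the sequence of symbols it has received. In each round, each party either sends a symbol or listens, as a function of its input and view. The adversary chooses the symbol received by each listener, and a speaker receives nothing. A round is \emph{corrupted} if exactly one party listens and it receives a symbol other than the one sent. After round $N$, each party produces an output from its input and view.

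The protocol \emph{computes $f$ against $B$ corruptions} if both parties output $f(x,y)$ whenever at most $B$ rounds are corrupted. It is a simulation of $\pi$ \emph{resilient to an $\alpha$ fraction of errors} if it computes $\pi(x,y)$ against $\alpha N$ corruptions.
\end{definition}

An \emph{execution} consists of a pair of inputs and the adversary's choices up to some round.

\section{The $11/37$ Construction}\label{sec:scheme}

\subsection{The Protocol}

Fix $0<\epsilon<\frac14$, and put $m=\lceil1/\epsilon\rceil$ and $B=11m-1$. We use the following result.

\begin{theorem}[\cite{BE14}]\label{thm:list}
For every $\epsilon>0$ and every $n$-bit protocol $\pi$, there is a deterministic protocol with $2L=\Theta_\epsilon(n)$ alternating rounds, over an alphabet $\Sigma_0$ of size $O_\epsilon(1)$, in which each party outputs a list of $O_\epsilon(1)$ transcripts. Both lists contain $\pi(x,y)$ if at most a $\frac12-\epsilon$ fraction of the rounds are corrupted.
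\end{theorem}

We also use a code $\ECC$ of length $L$ for messages of $O_\epsilon(n)$ bits, in which distinct codewords agree in at most $\epsilon L$ positions. By the Gilbert--Varshamov bound, it exists over an alphabet $\Sigma_1$ of size $O_\epsilon(1)$. The channel alphabet is $\Sigma_0\times\Sigma_1$, and unused components are filled with a fixed symbol.

We count corruptions and Hamming distances in \emph{units} of $(1-2\epsilon)L$. The distances from any word to two distinct codewords sum to at least $1$ unit. The distances to three distinct codewords sum to at least $2$ units, since the three agreements total at most $L+3\epsilon L$.

\paragraph{Schedule.} There are $15m$ \emph{steps}. Each consists of \emph{Alice's half} and \emph{Bob's half}, of $L$ rounds each. In steps $1,\dots,12m$ the halves are interleaved round by round. In later steps Alice's half comes first. An \emph{interlude} of $3mL$ rounds follows step $8m$, and a \emph{finale} of $4mL$ rounds follows step $15m$. The total is $N=37mL$. The phrase ``after step $8m$'' includes the interlude.

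\paragraph{Cost.} In a given execution, let $r$ be the first step among $1,\dots,12m$ that is completed with at most $1$ unit of corruption, with $r=\infty$ if there is none so far. Let $c_s$ be the corruption in step $s$, plus $1$ if $s=r$. Then
\begin{equation}\label{eq:blocked}
c_s\ge1\qquad\text{for every completed step } s\le \min(r,12m).
\end{equation}
The \emph{cost} of the execution is its total corruption, including this one extra unit. It is \emph{admissible} if its cost is at most $B$. By \eqref{eq:blocked}, an admissible execution that has completed $11m$ steps has $r<11m$.

Let $k_s$ be the distance between the $\Sigma_1$ components sent and received in Alice's half of step $s$. Let $u_s=c_s-k_s\geq0$, and let $e$ be the corruption in the interlude. We write $k(a,b]=\sum_{a<s\le b}k_s$, and define $u(a,b]$ in the same way. Finally, let $U(t)=u(0,t]+e$ for $t\ge8m$, and $U(t)=u(0,t]$ otherwise. The cost after step $t$ is $k(0,t]+U(t)$.

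\paragraph{Explanations.} An \emph{explanation} for a party at a given moment is an admissible execution up to that moment in which the party has its actual input and view. Two explanations are \emph{rivals} if they have different values of $\pi(x,y)$. A party is \emph{unsure} if it has rival explanations, and \emph{sure} otherwise.

These notions depend only on how the protocol is defined in earlier rounds, so the protocol may refer to them. Truncating an explanation gives an explanation, so a sure party stays sure. An admissible execution in which a party is unsure is itself an explanation for that party, and it has a rival.

\begin{tcolorbox}[breakable,colback=black!4]
\begin{center}\textbf{\underline{Protocol 1: Scheme with Resilience $\frac{11}{37}-\epsilon$}}\end{center}
Bob's \emph{status} is the sequence of lists he has obtained in completed steps. Alice's status in step $s$ is her own sequence of lists, together with a \emph{flag} that records whether she was sure or unsure after step $s-1$.
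\begin{enumerate}
\item \textbf{Steps $1,\dots,12m$.} Each party speaks in its own half and listens in the other. In the $\Sigma_0$ components they run a fresh copy of the protocol of Theorem~\ref{thm:list}. In the $\Sigma_1$ components each sends the $\ECC$ encoding of its status. At the end of the step, each party deletes from its new list all transcripts inconsistent with its own input.
\item \textbf{Interlude.} Bob sends his encoded status $3m$ times, and Alice listens.
\item \textbf{Steps $t=12m+1,\dots,15m$.} In her half, Alice sends her encoded status and Bob listens. In Bob's half, she sends it again if her flag is ``sure'', and listens otherwise.

Let $\sigma$ be the number of steps Bob has skipped so far. After Alice's half, he checks whether every explanation of his view in which her flag in step $t$ is ``unsure'' satisfies
\begin{equation}\label{eq:rule}
k(11m,t]\ge m+\sigma+1\qquad\text{and}\qquad k(0,t]\ge4m+\sigma+1 .
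\end{equation}
If so, he \emph{skips} the step, meaning that he listens during his own half. Otherwise he sends his encoded status.
\item \textbf{Finale.} A party that is sure after step $15m$ sends its encoded status $4m$ times. A party that is unsure listens.
\item Each party outputs the transcript $\pi(x,y)$ of any one of its explanations.
\end{enumerate}
\end{tcolorbox}

\paragraph{Explanation.} The first condition in \eqref{eq:rule} charges each skip to corruption after step $11m$. By then the simulation has succeeded, so this corruption is separate from whatever was spent on delaying it. The second condition ensures that the two parties are never both unsure when the finale begins.

\subsection{Analysis}

Let $\sigma(t)$ be the number of skipped steps among $1,\dots,t$. Thus $\sigma(t)\le\max(0,t-12m)\le3m$. Primes and subscripts indicate the execution to which a quantity belongs.

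\begin{lemma}\label{lem:differ}
Let $W,W'$ be rivals for one party, and let $\rho=\min(r,r')$. Every status that the other party forms after step $\rho$ is different in $W$ and $W'$. Consequently, if such a status is sent in both executions while the first party listens, then the two corruptions of that codeword sum to at least $1$.
\end{lemma}

\begin{proof}
By symmetry, suppose that they are rivals for Bob, with inputs $(x,y)$ and $(x',y)$, and that $r=\rho$. By Theorem~\ref{thm:list}, Alice's list from step $r$ of $W$ contains $\pi(x,y)$. Her lists in $W'$ contain only transcripts consistent with $x'$. If $\pi(x,y)$ were among them, it would be consistent with both $x'$ and $y$, and so would equal $\pi(x',y)$. This is impossible for rivals. The last claim follows because the listener receives the same word in both executions.
\end{proof}

\begin{lemma}\label{lem:skip}
In an admissible execution, suppose that Alice's flag in step $t$ is ``unsure'' and that $\sigma(t)>0$. Then $k(11m,t]\ge m+\sigma(t)$ and $k(0,t]\ge4m+\sigma(t)$.
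\end{lemma}

\begin{proof}
Let $t'\le t$ be the last skipped step. Alice's flag in step $t'$ is also ``unsure''. The execution, truncated after her half of step $t'$, is one of Bob's explanations. It therefore satisfies \eqref{eq:rule} at $t'$, where $\sigma+1=\sigma(t)$.
\end{proof}

The next lemma says that keeping Alice unsure is expensive.

\begin{lemma}\label{lem:alice}
Let $W,W'$ be rivals for Alice after step $t$.
\begin{enumerate}
\item[(a)] If $t\ge8m$, then $\cost(W)+\cost(W')\ge t+3m$.
\item[(b)] At least one of the following holds in $W$:
\begin{itemize}
\item[(early)] $U(t)\ge t+1-8m-\sigma(t)$;
\item[(late)] $t\ge8m$, $r>8m$, and $u(8m,t]\ge t+1-11m-\sigma(t)$.
\end{itemize}
\item[(c)] In either case, $U(t)\ge t+1-12m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t<8m$, then (early) and (c) are trivial, so assume $t\ge8m$. Put $\rho=\min(r,r')$ and $\mu=\min(\rho,t)$. Let $I=1$ if $\rho\le8m$, and $I=0$ otherwise. Write $\sigma=\sigma(t)$ and $\bar u=u(\mu,t]+Ie$, and similarly for $W'$.

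Alice listens in Bob's half of every step up to $t$. Apply Lemma~\ref{lem:differ} to each step in $(\mu,t]$ that Bob skips in neither execution, and to the interlude if $I=1$. This gives
\begin{equation}\label{eq:pair}
\bar u+\bar u'\ge t-\mu-\sigma-\sigma'+3mI.
\end{equation}
The first $\mu$ steps cost at least $\mu$ by \eqref{eq:blocked}. If $\sigma>0$, then $\mu<11m$, and Lemma~\ref{lem:skip} gives $k(11m,t]\ge\sigma$. The same holds in $W'$. Hence
\begin{equation}\label{eq:each}
\cost(W)\ge\mu+\bar u+\sigma,\qquad\cost(W')\ge\mu+\bar u'+\sigma'.
\end{equation}
The two costs therefore sum to at least $t+\mu+3mI$. Since $\mu\ge8m$ when $I=0$, this proves (a).

Combining \eqref{eq:pair} and \eqref{eq:each} with $\cost(W')\le11m-1$ gives
\[
\bar u\ge t+1-11m-\sigma+3mI .
\]
This implies (early) if $I=1$, and (late) if $I=0$.

In the early case, (c) follows from $\sigma\le3m$. In the late case, it suffices to show $\sigma\le m$. If $\sigma>0$, then \eqref{eq:blocked} and Lemma~\ref{lem:skip} give
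\[
11m-1\ \ge\ 8m+u(8m,t]+k(11m,t]\ \ge\ 8m+(t+1-11m-\sigma)+(m+\sigma).
\]
Thus $t<13m$, and $\sigma\le t-12m<m$.
\end{proof}

\begin{lemma}\label{lem:one}
In an admissible execution, at least one party is sure after step $15m$.
\end{lemma}

\begin{proof}
Suppose that both are unsure, and put $\sigma=\sigma(15m)$. Apply Lemma~\ref{lem:alice}(b). Since $k(11m,15m]\ge\sigma$ by Lemma~\ref{lem:skip}, the late case would give cost at least $8m+(4m+1-\sigma)+\sigma>B$. Hence $U(15m)>7m-\sigma$.

We claim that $k(0,15m]\ge4m+\sigma$. If $\sigma>0$, this is Lemma~\ref{lem:skip}. If $\sigma=0$, let $W'$ be a rival for Bob, and let $\rho=\min(r,r')$. Lemma~\ref{lem:differ} gives
\[
k(\rho,15m]+k'(\rho,15m]\ge15m-\rho,
\]
while $k'(\rho,15m]\le B-\rho$ by \eqref{eq:blocked}. So $k(0,15m]\ge15m-B>4m$, which proves the claim. The cost $U(15m)+k(0,15m]$ now exceeds $11m$, a contradiction.
\end{proof}

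It remains to show that Bob can afford the steps in which he speaks.

\begin{lemma}\label{lem:bob}
If $W_1,W_2$ are rivals for Bob after step $15m$, then $\cost(W_1)+\cost(W_2)>18m-1$.
\end{lemma}

\begin{proof}
Bob skips the same steps in both executions. Let $v=3m-\sigma(15m)$ be the number of steps after $12m$ in which he speaks. Let $q$ be the last step in which Alice's flag is ``unsure'' in $W_1$ or in $W_2$, with $q=0$ if there is none. Define the \emph{surplus} of step $s$ to be
\[
z_s=c_{1,s}+c_{2,s}-1-\mathbf 1[\,s>q\text{ and step $s$ is skipped}\,],
\]
and let $Z=e_1+e_2+\sum_sz_s$. Then
\[
\cost(W_1)+\cost(W_2)=15m+\sigma(15m)-\sigma(q)+Z=18m+Z-v-\sigma(q).
\]
It therefore suffices to prove
\begin{equation}\label{eq:goal}
Z>v+\sigma(q)-1 .
\end{equation}

We use two facts about the surplus.
\begin{enumerate}
\item[(i)] We always have $z_s\ge0$. If $s\le q$, then $z_s\ge u_{i,s}$ for $i=1,2$.
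\item[(ii)] Let $W_0$ be an explanation of Bob's view through at least Alice's half of step $s$. If her status in step $s$ of $W_0$ differs from her statuses in both $W_1$ and $W_2$, then $z_s\ge1-k_{0,s}$.
\end{enumerate}
To check them, suppose first that $s\le\min(r_1,r_2)$. The step is not skipped, and $c_{1,s},c_{2,s}\ge1$. Thus $z_s\ge\max(c_{1,s},c_{2,s})\geq 1$, which gives both facts. Otherwise, Alice's statuses in $W_1$ and $W_2$ differ by Lemma~\ref{lem:differ}. Then $k_{1,s}+k_{2,s}\ge1$, and under the hypothesis of (ii), $k_{0,s}+k_{1,s}+k_{2,s}\ge2$. If $s>q$ is skipped, Alice also speaks in Bob's half in both executions, and that half supplies the additional unit subtracted in $z_s$. Both facts follow.

If $v>0$, let $t$ be the last step in which Bob speaks, so that
\[
v=t-12m-\sigma(t).
\]
Since he did not skip step $t$, he had an explanation $W_0$ in which Alice's flag in step $t$, and hence in every earlier step, is ``unsure'', and for which
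\begin{equation}\label{eq:fail}
k_0(11m,t]<m+\sigma(t)+1\qquad\text{or}\qquad k_0(0,t]<4m+\sigma(t)+1 .
\end{equation}

\medskip\noindent\emph{Case 1: $\sigma(q)>0$.} Then $q>12m$, and Alice is unsure after step $q-1$ in some $W_i$. By (i) and Lemma~\ref{lem:alice}(c),
\[
Z\ \ge\ U_i(q-1)+\sum_{s>q}z_s\ \ge\ q-12m+\sum_{s>q}z_s .
\]
If Bob speaks in no step after $q$, then $v=q-12m-\sigma(q)$, and \eqref{eq:goal} follows. Otherwise $t>q$. Apply Lemma~\ref{lem:skip} to $W_0$ at step $q$, and subtract the result from \eqref{eq:fail}. Either alternative gives
\[
k_0(q,t]<\sigma(t)-\sigma(q)+1.
\]
In steps $q+1,\dots,t$, the flag is ``unsure'' in $W_0$ and ``sure'' in $W_1$ and $W_2$, so (ii) applies. Therefore
\[
Z>q-12m+(t-q)-\sigma(t)+\sigma(q)-1=v+\sigma(q)-1 .
\]

\medskip\noindent\emph{Case 2: $\sigma(q)=0$.} If $v=0$, then \eqref{eq:goal} follows from $Z\ge0$, so assume $v>0$. Let $p\le t$ be the last step in which Alice's status in $W_0$ equals her status in $W_1$ or $W_2$, say in $W_1$. Put $p=0$ if there is no such step. Let $V=U_1(p-1)$, with $V=0$ if $p=0$. We claim that
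\begin{equation}\label{eq:V}
V\ge p-11m\qquad\text{and}\qquad V\ge p-8m-k_0(0,p].
\end{equation}
Both are trivial if $p=0$. Otherwise Alice's flag in step $p$ of $W_1$ is ``unsure'', so $p\le q$ and $\sigma(p)=0$. Apply Lemma~\ref{lem:alice}(b) to $W_1$ after step $p-1$. The early case gives $V\ge p-8m$, which implies both bounds.

In the late case, $p>8m$, $r_1>8m$ and $u_1(8m,p-1]\ge p-11m$. This gives the first bound. An ``unsure'' status determines all of Alice's earlier statuses, so these agree in $W_0$ and $W_1$. Bob's views agree too, and hence $k_{1,s}=k_{0,s}$ for $s\le p$. By \eqref{eq:blocked}, $u_1(0,8m]\ge8m-k_0(0,8m]$. Thus $V\ge p-3m-k_0(0,8m]$, which implies the second bound.

By (i), $Z\ge V+\sum_{p<s\le t}z_s$, and (ii) applies to every term of this sum. The second bound in \eqref{eq:V} gives
\[
Z\ge t-8m-k_0(0,t].
\]
We also have
\[
Z\ge t-11m-k_0(11m,t].
\]
If $p\ge11m$, this follows from the first bound in \eqref{eq:V}. If $p<11m$, it follows by keeping only the terms with $s>11m$. Whichever alternative in \eqref{eq:fail} holds, we obtain $Z>t-12m-\sigma(t)-1=v-1$.
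\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Protocol 1 has $37mL=O_\epsilon(n)$ rounds. If the adversary corrupts at most $11m-2$ units, the actual execution is admissible. As a fraction of all rounds, this allowance is
\[
\frac{(11m-2)(1-2\epsilon)}{37m}\ge\frac{11}{37}-\epsilon .
\]
The actual execution is then an explanation for both parties, so it suffices to show that neither party has rivals at the end.

Suppose that a party has rivals $W,W'$ at the end. That party is unsure after step $15m$, and listens in the finale. By Lemma~\ref{lem:one}, the other party is sure after step $15m$ in both $W$ and $W'$, and speaks in the finale. By Lemma~\ref{lem:differ}, the finale contributes at least $4m$ to $\cost(W)+\cost(W')$. The earlier rounds contribute more than $18m-1$, by Lemma~\ref{lem:alice}(a) for Alice and by Lemma~\ref{lem:bob} for Bob. The total exceeds $22m-1>2B$, contradicting admissibility.
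\end{proof}

\section{Upper Bound on Resilience of Subexponential Schemes}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. In this section, costs are plain numbers of corrupted rounds.

Alice's input is an index $i\in\{0,\dots,2^n-1\}$ and a table $X\in\{0,1\}^{2^n}$. Bob's input is an index $j$ and a table $Y$ of the same form. Let
\[
f_n\big((i,X),(j,Y)\big)=(i,\,j,\,X_j,\,Y_i).
\]
The parties can compute $f_n$ with $2n+2$ bits by exchanging the indices and then the two requested entries.

Fix a protocol satisfying the hypotheses of the theorem. Correctness has the following consequence.
\begin{quote}
$(\star)$ If a party has the same input and view in two complete executions, each of cost at most $B$, then $f_n$ has the same value in both.
\end{quote}
Fix a default symbol in $\Sigma$. We say that a party \emph{hears} a player if, whenever the party listens, it receives that player's symbol if the player speaks, and the default symbol otherwise.

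\paragraph{The base run.} For tables $X,Y$, put $x=(0,X)$ and $y=(0,Y)$. Also fix $x'=y'=(1,0^{2^n})$. Run four players side by side for $N$ rounds: Alice$(x)$, Bob$(y)$, Alice$(x')$ and Bob$(y')$.
\begin{itemize}
\item Alice$(x')$ hears Bob$(y)$, and Bob$(y')$ hears Alice$(x)$.
\item Alice$(x)$ hears Bob$(y)$ in rounds in which he speaks, and hears Bob$(y')$ in the other rounds.
\item Bob$(y)$ hears Alice$(x)$ in rounds in which she speaks, and hears Alice$(x')$ in the other rounds.
\end{itemize}
The \emph{record} of the run is the sequence of actions of Alice$(x)$ and Bob$(y)$, where an action is either a symbol or ``listen''. Each prefix of the record determines the views of all four players up to that round.

\begin{lemma}\label{lem:twin}
There are tables $X\ne X^\circ$ and $Y\ne Y^\circ$ such that all four pairs in $\{X,X^\circ\}\times\{Y,Y^\circ\}$ have the same record.
\end{lemma}

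\begin{proof}
The next action of Alice$(x)$ depends only on $X$ and the record so far, and that of Bob$(y)$ depends only on $Y$ and the record so far. So the pairs $(X,Y)$ with a given record form a rectangle. There are at most $(|\Sigma|+1)^{2N}<2^{2^n}$ records. A rectangle with only one row or only one column contains at most $2^{2^n}$ pairs, so such rectangles cannot cover all $(2^{2^n})^2$ pairs.
\end{proof}

Fix these tables. The base run on $(X,Y)$ contains three executions: $W_0$ on inputs $(x,y)$, $W_1$ on $(x,y')$, and $W_2$ on $(x',y)$. Alice has the same view in $W_0$ and $W_1$, and Bob has the same view in $W_0$ and $W_2$. The value of $f_n$ in $W_0$ differs from its values in $W_1$ and $W_2$.

Among the first $t$ rounds of $W_0$, let $a(t)$ count those in which only Alice listens, and let $b(t)$ count those in which only Bob listens. Through round $t$, the execution $W_0$ has cost $0$, while $W_1$ has cost at most $a(t)$ and $W_2$ has cost at most $b(t)$. By $(\star)$, $a(N)>B$.

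Let $t_0$ be the first round at which $\max(a(t),b(t))=B$. The construction is symmetric in the two parties, so we may assume that $a(t_0)=B$. Put $b=b(t_0)\le B$. Let $\ell\ge b$ be the number of rounds up to $t_0$ in which Bob listens in $W_0$, including those in which both parties listen. Then
\begin{equation}\label{eq:t0}
t_0\ge B+\ell .
\end{equation}
We now truncate the three executions at round $t_0$, and continue them in several ways.

\begin{lemma}\label{lem:first}
We have $2N>6B+\ell$.
\end{lemma}

\begin{proof}
\emph{Attacking Alice.} Continue $W_1$ with each party hearing the other. Its cost remains at most $B$. Let $\alpha$ be Alice's resulting view, and let $S_A$ be the set of rounds after $t_0$ in which she listens. We can continue $W_0$ by giving Alice the view $\alpha$ while Bob hears her. This costs at most $|S_A|$, so $|S_A|>B$ by $(\star)$.

\emph{Attacking Bob.} Continue $W_0$ and $W_2$ together, with a common view for Bob, and with both copies of Alice hearing him. In his next $B-b$ listening rounds he hears Alice$(x)$, and after that he hears Alice$(x')$. Let $\beta$ be his resulting view, and let $S_B$ be the set of rounds after $t_0$ in which he listens. The cost of $W_2$ is at most $b+(B-b)=B$. The cost of $W_0$ is at most $\max(0,|S_B|-(B-b))$. By $(\star)$, $|S_B|>2B-b$.

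\emph{Attacking both.} Continue $W_0$ by giving Alice the view $\alpha$ and Bob the view $\beta$. After round $t_0$, they listen exactly in $S_A$ and $S_B$, respectively. Only rounds in the symmetric difference $S_A\triangle S_B$ can be corrupted. Alice has the same view as in the continuation of $W_1$ above, so $|S_A\triangle S_B|>B$ by $(\star)$.

Adding the three bounds gives
\[
2(N-t_0)\ \ge\ 2|S_A\cup S_B|\ =\ |S_A|+|S_B|+|S_A\triangle S_B|\ >\ 4B-b\ \ge\ 4B-\ell .
\]
The lemma now follows from \eqref{eq:t0}.
\end{proof}

\begin{lemma}\label{lem:second}
If $\ell\le B$, then $N>4B-\ell$.
\end{lemma}

\begin{proof}
Put $y^\circ=(0,Y^\circ)$, and choose an index $i$ with $Y_i\ne Y^\circ_i$. The base runs on $(X,Y)$ and $(X,Y^\circ)$ give Alice the same view at cost $0$. So $Y_0=Y_0^\circ$ by $(\star)$, and hence $i\ne0$. With $x^*=(i,X)$, we have
\[
f_n(x^*,y)\ne f_n(x,y)\qquad\text{and}\qquad f_n(x^*,y)\ne f_n(x^*,y^\circ).
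\]

Let $W_3$ be the execution on $(x^*,y)$ through round $t_0$ in which Bob has his view from $W_0$ and Alice hears Bob. Only rounds in which Bob listens can be corrupted, so its cost is at most $\ell$. By Lemma~\ref{lem:twin}, Bob$(y^\circ)$ takes the same actions as Bob$(y)$ on this view. Hence there is an execution $W_4$ on $(x^*,y^\circ)$ through round $t_0$ with the same views as $W_3$, also of cost at most $\ell$.

Continue $W_0$ and $W_3$ together, with a common view for Bob, and with both copies of Alice hearing him. Let $P$ be the set of rounds after $t_0$ in which Bob listens and Alice$(x^*)$ speaks. Bob's view is chosen as follows.
\begin{itemize}
\item In the first $B$ rounds of $P$, he hears Alice$(x^*)$.
\item In the next $B-\ell$ rounds of $P$, he hears Alice$(x)$.
\item In any further rounds of $P$, he hears Alice$(x^*)$.
\item In listening rounds outside $P$, he hears Alice$(x)$. These rounds are uncorrupted in $W_0$, and also in $W_3$, where both parties listen.
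\end{itemize}
The cost of $W_3$ is at most $\ell+(B-\ell)=B$. If $|P|\le2B-\ell$, then the cost of $W_0$ is also at most $B$, contradicting $(\star)$. Hence $|P|>2B-\ell$.

Let $Q$ be the set of rounds after $t_0$ in which Alice$(x^*)$ listens in this continuation of $W_3$. Continue $W_4$ by giving her the same view as in $W_3$, while Bob$(y^\circ)$ hears her. The total cost is at most $\ell+|Q|$, so $|Q|>B-\ell$ by $(\star)$.

The sets $P$ and $Q$ are disjoint. Together with \eqref{eq:t0}, this gives
\[
N\ \ge\ t_0+|P|+|Q|\ >\ (B+\ell)+(2B-\ell)+(B-\ell)\ =\ 4B-\ell .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\ell>B$, then Lemma~\ref{lem:first} gives $2N>7B$, and so $3N>10B$. If $\ell\le B$, then adding Lemmas~\ref{lem:first} and~\ref{lem:second} gives $3N>10B$.
\end{proof}

\end{document}
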